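\documentclass[a4paper, 11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{thmtools, thm-restate}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{innercommon}{X}[section]
\newtheorem{definition}[innercommon]{Definition}
\newtheorem{observation}[innercommon]{Observation}
\newtheorem{lemma}[innercommon]{Lemma}
\newtheorem{remark}[innercommon]{Remark}

\title{Epistemic Pairwise Maximin Share via a Snake Draft}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Feldman, Fiat, Nissan, and Ponitka proved that, under additive valuations, a
$4/5$-approximation of \emph{epistemic pairwise maximin share} (EPMMS) can always be
achieved, and in polynomial time. We give a short, self-contained proof of their theorem
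with a different algorithm.

The agents pick goods in two passes: one good each in forward order, and then a block of
goods each in reverse order. The seats in this draft are auctioned one at a time to the
agent who asks for the shortest block. Fairness follows from a single exchange, which moves
one pick from one seat to another. The proof needs no envy cycles, perturbations, matchings,
or leximin partitions.
\end{abstract}

\section{Introduction}

Suppose that indivisible goods must be divided among $n$ agents with additive valuations.
Two agents can settle the matter by cut-and-choose. The \emph{pairwise maximin share} (PMMS)
criterion of Caragiannis, Kurokawa, Moulin, Procaccia, Shah, and Wang~\cite{CKMPSW} carries
this guarantee over to larger groups: no agent should be able to secure more than she has by
pooling her bundle with another agent's and acting as the cutter.

PMMS cannot always be met~\cite{Aziz,Golz,Bei}, so one must relax it. Feldman, Fiat, Nissan,
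and Ponitka~\cite{FFNP} proposed \emph{epistemic PMMS} (EPMMS), in which each agent is
compared with a hypothetical division of the goods that she did not receive. Their main
result for general additive valuations is a polynomial-time $4/5$-approximation.

Their proof has three stages. The first reduces the problem to agents with identical
rankings, by transporting every repartition of two bundles between the two instances. The
second perturbs the values so that no two bundles tie. The third traces the history of two
bundles through the Envy Cycle Elimination algorithm~\cite{LMMS}. Ties are a real obstacle
there, since they show that the algorithm can drop to a factor of $2/3$ on unperturbed inputs.

\subsection{Our Results}

We give a new proof of the following theorem of~\cite{FFNP}.

\begin{restatable}[Additive Valuations]{theorem}{thmadditive}\label{thm:main}
For any number of agents with nonnegative additive valuations, a $4/5$-EPMMS allocation
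exists, and one can be found in polynomial time.
\end{restatable}

Our algorithm auctions the seats of a draft in the order $1,\dots,n$. When an agent bids for
seat $k$, she makes sure only that the \emph{later} seats can be kept from getting too much.
The one substantive step, Lemma~\ref{lem:exchange}, shows that she can ignore the
\emph{earlier} seats: if one of them had too much, she would have underbid its winner.

Decisions in the auction are final, so there is no history to trace. Ties and zero values
need no special treatment. We keep the standard device of pricing a turn by the rank it
guarantees, but we apply it only to a condition that is visibly monotone, so no general
reduction is needed. The proof occupies Sections~\ref{sec:structure} and~\ref{sec:additive}
and invokes no outside result.

Our aim is simplicity, and we do not improve the factor. It is remarked in~\cite{FFNP},
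beyond the statement of the theorem, that their allocation is also epistemic EFX. We do not
claim this for ours.

\subsection{Related Works}

\paragraph{EPMMS.}
Feldman and Nissan~\cite{FN} recently gave two other routes to Theorem~\ref{thm:main} or a
part of it, both with better factors. The first reaches $2(\sqrt2-1)\approx 0.828$ by the
lone divider method, using leximin partitions and a Hall-type matching lemma. It proves
existence only. The second reaches about $0.809$ in polynomial time, by combining the
reduction of~\cite{FFNP} with an initialization phase and a multiplicative form of Envy Cycle
Elimination. The three conditions in our Definition~\ref{def:harmless} are distilled from the
three cases in the analysis of~\cite{FFNP}.

\paragraph{Epistemic EFX.}
Epistemic fairness goes back to Aziz et al.~\cite{ABCGL}. Caragiannis et al.~\cite{CGRSV}
applied it to envy-freeness up to any good (EFX), using the passage from ranks to picks of
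Bouveret and Lema\^itre~\cite{BL}. The bijection in our proof of Theorem~\ref{thm:main} is
the one asserted in \cite[Lemma~2]{CGRSV}; we include a direct proof. Akrami and
Rathi~\cite{AR} argue that an agent never regrets a bundle that she turned down, and~\cite{FN}
proves an approximate version of this for EPMMS. Lemma~\ref{lem:exchange} is in the same
spirit.

\paragraph{Drafts and Bag Filling.}
A forward pass followed by a reverse pass appears in the PMMS approximations of
Kurokawa~\cite{Kurokawa} and of Amanatidis, Markakis, and Ntokos~\cite{AMN}, where envy cycle
elimination then places the remaining goods. Filling a bag that starts with one valuable good
is a common technique for maximin shares; see Garg, McGlaughlin, and Taki~\cite{GMT}. Serving
the smallest demand first is the classical last diminisher rule~\cite{Steinhaus}. What we add
is the bidding rule and the exchange that justifies it.

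\section{Model and Preliminaries}

There is a set $N$ of $n$ agents and a set $M$ of $m$ goods. Agent $i$ has an additive
valuation $v_i:2^M\to\mathbb{R}_{\ge0}$. An allocation $X=(X_i)_{i\in N}$ is a partition of
$M$ into possibly empty bundles.

\begin{definition}[Maximin Share, \cite{Budish}]
The two-part maximin share of $S\subseteq M$ under a valuation $v$ is
$\mu_v(2,S)=\max_{P\subseteq S}\min\{v(P),\,v(S\setminus P)\}$.
\end{definition}

\begin{definition}[$\alpha$-EPMMS, \cite{FFNP}]
An allocation $X$ is $\alpha$-EPMMS if every agent $i$ has a \emph{certificate}: a partition
of $M\setminus X_i$ into $n-1$ bundles, each of which, say $B$, satisfies
$v_i(X_i)\ge\alpha\,\mu_{v_i}(2,X_i\cup B)$.
\end{definition}

We assume $m\ge n$. Otherwise, add goods that are worthless to everyone and delete them at
the end; this changes no value and no maximin share.

\section{Structural Insights}\label{sec:structure}

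\subsection{Harmless Bundles}

We first replace the maximin share by a condition that is easy to test.

\begin{definition}[Harmless Bundles]\label{def:harmless}
Let $v$ be additive, and let $A\neq\emptyset$ and $B$ be disjoint. We call $B$
\emph{harmless to $A$} under $v$ if at least one of the following holds:
\begin{enumerate}[label={\normalfont(H\arabic*)}, leftmargin=3.5em, itemsep=0pt]
\item $|B|\le1$;
\item $|B|=2$, and neither element of $B$ is worth more than the best element of $A$;
\item $v(B)\le\frac32 v(A)$.
\end{enumerate}
\end{definition}

The next observation is immediate from the definition.

\begin{observation}[Monotonicity]\label{obs:mono}
Harmlessness is preserved when elements of $B$ are deleted or replaced by elements worth no
more, and when $A$ is replaced by a set whose total value and best element are both worth no
less.
\end{observation}

\begin{lemma}\label{lem:harmless}
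If $B$ is harmless to $A$ under $v$, then $v(A)\ge\frac45\mu_v(2,A\cup B)$.
\end{lemma}

\begin{proof}
Split $A\cup B$ into any two parts. Under (H1), one part is a subset of $A$. Under (H2), let
$h$ be the best element of $A$. One part contains at most one of the three elements of
$B\cup\{h\}$, so it is worth at most $v(h)+v(A\setminus\{h\})=v(A)$. Under (H3), one part is
worth at most $\frac12(v(A)+v(B))\le\frac54v(A)$.
\end{proof}

\subsection{Snake Drafts}

A draft has \emph{seats} $1,\dots,n$ and \emph{turns} $1,\dots,m$. Each agent fixes a strict
ranking of the goods that is consistent with her values. At each turn, the agent whose seat
owns that turn picks her top-ranked remaining good.

\begin{definition}[Schedule]
A \emph{schedule} is a vector $p=(p_1,\dots,p_n)$ of nonnegative integers with sum $m-n$.
Seat $k$ owns turn $k$. The turns $n+1,\dots,m$ are cut into consecutive \emph{blocks} of
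lengths $p_n,p_{n-1},\dots,p_1$, in this order, and seat $k$ also owns the block of length
$p_k$. Thus its set of turns is
\[
T_k(p)=\{k\}\cup\{c_k+1,\dots,c_k+p_k\},\qquad\text{where } c_k=m-p_1-\dots-p_k .
\]
\end{definition}

Note that $T_k(p)$ depends only on $p_1,\dots,p_k$. Figure~\ref{fig:exchange} shows two
schedules.

Let $w_i(t)$ be agent $i$'s value for the $t$-th good in her ranking, and extend $w_i$
additively to sets of turns. Under $w_i$, a later turn is never worth more than an earlier
one. In particular, the best element of $T_k(p)$ is $k$.

\section{Approximating EPMMS for Additive Valuations}\label{sec:additive}

This section proves the main theorem, which we restate.

\thmadditive*

Say that agent $i$ \emph{accepts a schedule $q$ at seat $k$} if $T_\ell(q)$ is harmless to
$T_k(q)$ under $w_i$ for every $\ell>k$. Algorithm~\ref{alg:draft} uses this notion to
auction the seats.

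\begin{algorithm}[ht]
\caption{Snake Draft with Auctioned Seats}\label{alg:draft}
\KwIn{Additive valuations $(v_i)_{i\in N}$.}
\KwOut{A $4/5$-EPMMS allocation.}
\For{$k=1,\dots,n$}{
  Each unseated agent bids the least value of $q_k$ over all schedules $q$ that begin with
  $p_1,\dots,p_{k-1}$ and that she accepts at seat $k$\;
  A lowest bidder takes seat $k$, and $p_k$ is set to her bid\;
}
\Return the allocation $X$ produced by the draft with schedule $p$\;
\end{algorithm}

Bids always exist: the schedule that begins with $p_1,\dots,p_{k-1}$ and has
$q_{k+1}=\dots=q_n=0$ is accepted by (H1). After round $k$, the vector $(p_1,\dots,p_k)$ is
the beginning of a schedule, so the final $p$ is a schedule.

The key lemma extends the winner's guarantee from the later seats to all seats.

\begin{lemma}[Exchange]\label{lem:exchange}
Suppose that agent $i$ wins seat $k$, and let $q$ be a schedule that attains her winning bid.
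Then $T_\ell(q)$ is harmless to $T_k(q)$ under $w_i$ for every $\ell\ne k$.
\end{lemma}

\begin{figure}[ht]
\centering
\begin{tabular}{l|cccc|cccccccc}
turn & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8 & 9 & 10 & 11 & 12\\ \hline
owner under $q=(3,2,1,2)$  & 1 & 2 & 3 & 4 & 4 & 4 & 3 & 2 & 2 & \textbf{1} & 1 & 1\\
owner under $q'=(2,2,2,2)$ & 1 & 2 & 3 & 4 & 4 & 4 & 3 & \textbf{3} & 2 & 2 & 1 & 1
\end{tabular}
\caption{The exchange with $\ell=1$ and $k=3$. Seat $1$ loses turn $t=10$, seat $3$ gains
turn $s=8$, and the block between them is delayed by one turn.}
\label{fig:exchange}
\end{figure}

\begin{proof}
Write $w=w_i$, $T_j=T_j(q)$, and $x=w(T_k)$. Suppose that the claim fails, and let
$\ell\neq k$ be the largest seat such that $T_\ell$ is not harmless to $T_k$. Then $\ell<k$
because $i$ accepts $q$ at seat $k$, and $q_\ell\ge1$ because (H1) fails.

Obtain $q'$ from $q$ by decreasing $q_\ell$ by one and increasing $q_k$ by one, and write
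$T'_j=T_j(q')$. The blocks of the seats strictly between $\ell$ and $k$ are delayed by one
turn, and the blocks of the seats after $k$ do not move. Moreover,
\[
T'_\ell=T_\ell\setminus\{t\}\qquad\text{and}\qquad T'_k=T_k\cup\{s\},
\]
where the turns $s$ and $t$ both come after every turn of $T_k$; see
Figure~\ref{fig:exchange}. We claim that $w(T'_\ell)\ge x$ and that $T'_k$ is harmless to
$T'_\ell$.

\smallskip
\textbf{Case 1:} $T_k=\{k\}$. The set $T'_\ell$ contains $\ell$, and $\ell<k<s$. Hence
$w(T'_\ell)\ge w(k)=x$, and $T'_k=\{k,s\}$ satisfies (H2).

\smallskip
\textbf{Case 2:} $|T_k|\ge2$. Then $w(s)$ and $w(t)$ are at most $x/2$. Since $T_\ell$
violates (H3), we get $w(T'_\ell)>\frac32x-\frac12x=x$. Also $w(T'_k)\le\frac32x$, so $T'_k$
satisfies (H3).

\smallskip
Now take any other seat $j>\ell$. By the choice of $\ell$, the set $T_j$ is harmless to
$T_k$. In passing to $T'_j$, its turns are only delayed. In passing from $T_k$ to $T'_\ell$,
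the total value does not drop, and neither does the value of the best turn. By
Observation~\ref{obs:mono}, $T'_j$ is harmless to $T'_\ell$.

So agent $i$ accepts $q'$ at seat $\ell$. Since $q'$ begins with
$p_1,\dots,p_{\ell-1},p_\ell-1$ and she was still unseated in round $\ell$, her bid in that
round was less than $p_\ell$. But $p_\ell$ was the lowest bid, a contradiction.
\end{proof}

It remains to turn sets of turns into sets of goods, and to compute the bids.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Fairness.} Let $i$, $k$, and $q$ be as in Lemma~\ref{lem:exchange}, and write
$T_j=T_j(q)$. Since $q$ begins with $p_1,\dots,p_k$, the set $T_k$ is exactly agent $i$'s set
of turns in the actual draft. Name the goods $1,\dots,m$ by her ranking, so that $v_i=w_i$.

Define a bijection $f$ from turns to goods. For $t\in T_k$, let $f(t)$ be the good that she
picks at turn $t$. Map the other turns to the goods of $M\setminus X_i$ in increasing order.
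\begin{itemize}[itemsep=0pt]
\item If $t\in T_k$, then $f(t)\le t$, because only $t-1$ goods are gone before turn $t$.
\item If $t\notin T_k$, then $f(t)\ge t$. Indeed, each earlier turn $s$ has $f(s)\le s<t$ if
$s\in T_k$, and $f(s)<f(t)$ otherwise. So $f(t)<t$ would make $f(1),\dots,f(t)$ into $t$
distinct goods less than $t$.
\end{itemize}
Thus $f$ weakly improves every element of $T_k$ and weakly worsens every other element. By
Lemma~\ref{lem:exchange} and Observation~\ref{obs:mono}, each $f(T_\ell)$ with $\ell\ne k$ is
harmless to $f(T_k)=X_i$. These $n-1$ bundles partition $M\setminus X_i$, so they form a
$4/5$-EPMMS certificate by Lemma~\ref{lem:harmless}.

\smallskip
\textbf{Running time.} To compute a bid in round $k$, try each possible value of $q_k$. This
value fixes $T_k(q)$ and $c_k$. The question is then whether seats $n,n-1,\dots,k+1$ can
cover the turns $n+1,\dots,c_k$ by consecutive blocks while all remaining harmless to
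$T_k(q)$. Let each of these seats, in order, take the longest block that keeps it harmless.
Deleting turns preserves harmlessness, so by induction this greedy cover has, after each
seat, advanced at least as far as any valid cover. It therefore answers the question, and it
takes $O(m)$ steps. There are $n$ rounds, at most $n$ bidders, and at most $m$ values to try.
Including the sorting and the draft, the algorithm uses $O(n^2m^2)$ arithmetic operations on
sums of input values.
\end{proof}

\begin{remark}
No choice of schedule can guarantee more than $4/5$. Take two agents who both value six goods
at $2,2,2,2,1,1$, so that the two-part maximin share is $5$. For $p_1=0,\dots,4$, seat $1$
receives value $2,3,4,6,8$ out of $10$. Hence some agent always receives at most $4$, and her
only possible certificate is the other agent's bundle.
\end{remark}

\section{Conclusions and Open Problems}

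A two-pass draft, with seats sold to the lowest bidder, suffices for $4/5$-EPMMS under
additive valuations, and $4/5$ is the exact limit of such drafts. It would be interesting to
find a larger family of schedules that still admits an efficient acceptance test and an
exchange lemma, and that reaches the factor $2(\sqrt2-1)$ of~\cite{FN} in polynomial time. To
our knowledge, the existence of exact EPMMS allocations, asked in~\cite{FFNP}, is still open.

\begin{thebibliography}{99}

\bibitem{AR}
H.~Akrami and N.~Rathi.
Epistemic EFX allocations exist for monotone valuations.
In \emph{AAAI}, 2025.

\bibitem{AMN}
G.~Amanatidis, E.~Markakis, and A.~Ntokos.
Multiple birds with one stone: Beating $1/2$ for EFX and GMMS via envy cycle elimination.
\emph{Theoretical Computer Science}, 841, 2020.

\bibitem{Aziz}
H.~Aziz.
Pairwise maximin share allocations need not exist.
arXiv:2609.06282, 2026.

\bibitem{ABCGL}
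H.~Aziz, S.~Bouveret, I.~Caragiannis, I.~Giagkousi, and J.~Lang.
Knowledge, fairness, and social constraints.
In \emph{AAAI}, 2018.

\bibitem{Bei}
X.~Bei, Z.~Lin, S.~Liu, R.~Luan, and B.~Tao.
Fair in pairs? The limits of pairwise maximin shares.
arXiv:2609.10493, 2026.

\bibitem{BL}
S.~Bouveret and M.~Lema\^itre.
Characterizing conflicts in fair division of indivisible goods using a scale of criteria.
\emph{Autonomous Agents and Multi-Agent Systems}, 30(2), 2016.

\bibitem{Budish}
E.~Budish.
The combinatorial assignment problem: Approximate competitive equilibrium from equal incomes.
\emph{Journal of Political Economy}, 119(6), 2011.

\bibitem{CGRSV}
I.~Caragiannis, J.~Garg, N.~Rathi, E.~Sharma, and G.~Varricchio.
New fairness concepts for allocating indivisible items.
In \emph{IJCAI}, 2023.

\bibitem{CKMPSW}
I.~Caragiannis, D.~Kurokawa, H.~Moulin, A.~D. Procaccia, N.~Shah, and J.~Wang.
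The unreasonable fairness of maximum Nash welfare.
\emph{ACM Transactions on Economics and Computation}, 7(3), 2019.

\bibitem{FFNP}
M.~Feldman, A.~Fiat, Y.~Nissan, and T.~Ponitka.
Epistemic pairwise maximin share.
arXiv:2606.18921, 2026.

\bibitem{FN}
M.~Feldman and Y.~Nissan.
Pairwise maximin share and its epistemic relaxation: Improved approximations and
impossibilities.
arXiv:2612.06515, 2026.

\bibitem{GMT}
J.~Garg, P.~McGlaughlin, and S.~Taki.
Approximating maximin share allocations.
In \emph{SOSA}, 2019.

\bibitem{Golz}
P.~G\"olz.
PMMS allocations need not exist for 3 agents with additive valuations.
arXiv:2609.08954, 2026.

\bibitem{Kurokawa}
D.~Kurokawa.
\emph{Fair Division in Game Theoretic Settings}.
PhD thesis, Carnegie Mellon University, 2017.

\bibitem{LMMS}
R.~J. Lipton, E.~Markakis, E.~Mossel, and A.~Saberi.
On approximately fair allocations of indivisible goods.
In \emph{EC}, 2004.

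\bibitem{Steinhaus}
H.~Steinhaus.
The problem of fair division.
\emph{Econometrica}, 16(1), 1948.

\end{thebibliography}

\end{document}
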